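\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gw}{W^g}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\overline{\mathrm{co}}\,}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\title{Measure dynamics with discontinuous Probability Vector Fields and sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
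Piccoli and Rossi proved that a Measure Differential Equation with source generates a Lipschitz semigroup for the generalized Wasserstein distance when the Probability Vector Field and the source are both Lipschitz. We remove all continuity assumptions. Under growth bounds, a single one-sided inequality, tested on empirical measures only, yields a Lipschitz semigroup of Filippov solutions. The source may change sign. The inequality is also necessary: an inclusion with convex values and closed graph admits a Lipschitz semigroup if and only if one of its selections satisfies it.

We also determine when Filippov solutions are unique. In dimension at least two, the same inequality gives uniqueness for every initial measure. In dimension one, a field satisfying it can generate a continuum of Lipschitz semigroups.
\end{abstract}

\noindent{\bf Keywords:} Measure dynamics, Probability Vector Fields, generalized Wasserstein distance, Filippov solutions, one-sided Lipschitz condition

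\noindent{\bf MSC2020:} 35F25, 34A36, 47H20, 49Q22

\section{Introduction}

Evolution equations for measures describe populations whose members move, are born and die. Since mass is not conserved, a natural metric for them is the generalized Wasserstein distance $\gw$ of \cite{gw}, which equals the flat distance \cite{gw2}. Piccoli \cite{MDE} proposed to describe the motion by a Probability Vector Field (PVF), which assigns to each measure $\mu$ on $\R^n$ a measure $V[\mu]$ on $T\R^n$ with base marginal $\mu$. Piccoli and Rossi \cite{PR} added a source $s$ and studied
\begin{equation}\label{e-MDES}
\dot\mu=V[\mu]\oplus s[\mu].
\end{equation}
Their main theorem provides a Lipschitz semigroup of solutions. Besides bounds on the supports, it requires $V$ to be Lipschitz along optimal plans and $s\geq0$ to be Lipschitz for $\gw$. D\"ull, Gwiazda, Marciniak-Czochra and Skrzeczkowski \cite{DGMS} added a Lipschitz growth/decay term. They also weakened the hypothesis on $V$ to Lipschitz continuity in the flat distance together with
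\begin{equation}\label{e-euler}
\gw\big((x+hv)\#V[\mu],(x+hv)\#V[\nu]\big)\leq(1+Kh)\gw(\mu,\nu).
\end{equation}

These results have two restrictions. First, they exclude velocities with jumps and sources switched on by thresholds. Second, they give uniqueness only among semigroups compatible with a prescribed Dirac germ. The closest theory without continuity is due to Cavagnari, Savar\'e and Sodini \cite{CSS1,CSS2}. It concerns dissipative PVFs with conserved mass and uses the Hilbertian structure of the quadratic Wasserstein distance. For differential inclusions with conserved mass, see also \cite{MDI,BF}.

In this article we identify the condition under which a possibly discontinuous pair $(V,s)$ generates a Lipschitz semigroup for $\gw$, and we decide whether it gives uniqueness.

Let $\M$ be the space of finite nonnegative measures on $\R^n$ with compact support. We write $|\sigma|$ for the total variation of a measure and $B_R$ for the closed ball of radius $R$ centered at $0$. Fix $R_0\geq1$ and set
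\[
r(\mu):=\min\{R\geq R_0:\ \supp\mu\subset B_R\},\qquad
\M_{R,M}:=\{\mu\in\M:\ r(\mu)\leq R,\ |\mu|\leq M\}.
\]
With $\B:=\{\phi:\R^n\to[-1,1]:\ \Lip(\phi)\leq1\}$, we put $\|\sigma\|:=\sup_{\phi\in\B}\int\phi\,d\sigma$, so that $\gw(\mu,\nu)=\|\mu-\nu\|$. A \emph{smooth potential} for $(\mu,\nu)$ is a function $f\in\B\cap C^1$ with $\int f\,d(\mu-\nu)=\gw(\mu,\nu)$. It need not exist.

The weak form of \eqref{e-MDES} involves only the mean velocity $b[\mu](x)$ of $V[\mu]$ on the fiber over $x$, see \cite{CCDP}. We therefore work with \emph{pairs} $a=(j,\sigma)$ of a vector measure and a signed measure, endowed with the weak topology, and write
\[
\langle a,f\rangle:=\int\nabla f\cdot dj+\int f\,d\sigma,\qquad F[\mu]:=(b[\mu]\mu,\,s[\mu]).
\]
We call $F$ the \emph{field}. We say that it is continuous if it is so on each $\M_{R,M}$.

\begin{definition}[Solution]
A continuous curve $\mu:[0,T]\to\M_{R,M}$ is driven by a Borel family of pairs $a_t$, with uniformly bounded supports and total variations, if
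\begin{equation}\label{e-weak}
\int f\,d(\mu_t-\mu_0)=\int_0^t\langle a_\tau,f\rangle\,d\tau\qquad\text{for all } f\in C^1(\R^n),\ t\in[0,T].
\end{equation}
It is a solution to \eqref{e-MDES} if it is driven by $a_t=F[\mu_t]$.
\end{definition}

As for ordinary differential equations \cite{filippov}, discontinuous fields have to be regularized. Let $\E_N$ be the set of measures $\mu_x=\frac1N\sum_{i=1}^k\delta_{x_i}$, where $k\geq0$ and the points $x_i$ are distinct. The elements of $\E:=\bigcup_N\E_N$ are called \emph{empirical measures}. A set $\G\subset\E$ is \emph{full} if it contains $0$ and, for all $N,k\geq 1$, it contains $\mu_x$ for Lebesgue-a.e.\ $x\in(\R^n)^k$.

\begin{definition}[Filippov solution]
Set
\[
\F_R[\mu]:=\bigcap_{\G\text{ full}}\ \bigcap_{\delta>0}\co\{F[\nu]:\ \nu\in\G,\ r(\nu)\leq R,\ \gw(\mu,\nu)<\delta\}.
\]
A Filippov solution to \eqref{e-MDES} is a curve driven by pairs that satisfy $a_t\in\F_R[\mu_t]$ for some $R$ and a.e.\ $t$.
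\end{definition}

For continuous fields, solutions and Filippov solutions coincide, see Section \ref{s-examples}.

\begin{definition}\label{d-semigroup}
A Lipschitz semigroup of (Filippov) solutions is a map $S:[0,\infty)\times\M\to\M$ such that:
\begin{enumerate}
\item $S_0$ is the identity and $S_{t+t'}=S_tS_{t'}$;
\item each curve $t\mapsto S_t\mu$ is a (Filippov) solution on bounded time intervals;
\item for all $R,M,T$ there is $\Lambda$ such that, for $\mu,\nu\in\M_{R,M}$ and $t,t'\leq T$,
\[
S_t\mu\in\M_{\Lambda,\Lambda},\qquad \gw(S_t\mu,S_t\nu)\leq e^{\Lambda t}\gw(\mu,\nu),\qquad \gw(S_t\mu,S_{t'}\mu)\leq\Lambda|t-t'|.
\]
\end{enumerate}
\end{definition}

Our main result assumes neither continuity nor measurability of $V$ and $s$.

\begin{theorem}\label{t-existence}
Assume the following two hypotheses.
\begin{description}
\item[(G)] Growth: there is $C>0$ such that, for all $\mu\in\M$,
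\[
|b[\mu](x)|\leq Cr(\mu),\qquad \supp s[\mu]\subset B_{r(\mu)},\qquad |s[\mu]|\leq C(1+|\mu|),\qquad s[\mu]\geq-C\mu.
\]
\item[(L)] One-sided Lipschitz condition: for all $R,M$ there is $K=K(R,M)\geq0$ such that
\begin{equation}\label{e-L}
\langle F[\mu]-F[\nu],f\rangle\leq K\,\gw(\mu,\nu)
\end{equation}
whenever $\mu,\nu\in\E\cap\M_{R,M}$ and $f$ is a smooth potential for $(\mu,\nu)$.
\end{description}
Then \eqref{e-MDES} has a Lipschitz semigroup $S$ of Filippov solutions, and $r(S_t\mu)\leq e^{Ct}r(\mu)$. If $K$ does not depend on $R,M$, then
\begin{equation}\label{e-sharp}
\gw(S_t\mu,S_t\nu)\leq e^{Kt}\gw(\mu,\nu)\qquad\text{for all }\mu,\nu\in\M,\ t\geq0.
\end{equation}
\end{theorem}

The second result shows that {\bf (L)} is necessary, and the third concerns uniqueness.

\begin{theorem}\label{t-necessity}
For each $\mu\in\M$, let $\mathbf F[\mu]$ be a nonempty convex set of pairs $(b\mu,\sigma)$ that obey the bounds in {\bf (G)} with a fixed $C$. Assume that $\mathbf F$ has closed graph over each $\M_{R,M}$. The following are equivalent:
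\begin{enumerate}
\item there is a Lipschitz semigroup whose trajectories are driven by pairs $a_t\in\mathbf F[S_t\mu]$;
\item some selection of $\mathbf F$ satisfies {\bf (L)}.
\end{enumerate}
Given $K\geq0$, the semigroup can be chosen to satisfy \eqref{e-sharp} if and only if the selection can be chosen to satisfy {\bf (L)} with this constant.
\end{theorem}

\begin{theorem}\label{t-uniqueness}
If $n\geq2$ and {\bf (G)}, {\bf (L)} hold, then every Filippov solution satisfies $\mu_t=S_t\mu_0$. If $n=1$, the field
\begin{equation}\label{e-counter}
b[\mu](x)=-\sgn x,\qquad s[\mu]=\Big|\int\sgn x\,d\mu\Big|\,\delta_0
\end{equation}
satisfies {\bf (G)}, {\bf (L)} and has a continuum of Lipschitz semigroups of Filippov solutions.
\end{theorem}

Here and below, $\sgn x=x/|x|$ for $x\in\R^n\setminus\{0\}$ and $\sgn0=0$. Hypotheses {\bf (G)} and {\bf (L)} are preserved under sums of fields. We verify them in Section \ref{s-examples} in the following cases.
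\begin{itemize}
\item The fields for which semigroups are constructed in \cite{PR,DGMS}. They are continuous, so Theorem \ref{t-existence} contains those results.
\item A velocity $b(x)$ of linear growth with $(b(x)-b(y))\cdot(x-y)\leq K|x-y|^2$, and $s=0$. It may have jumps.
\item The field $b(x)=-\omega(|x|)\sgn x$, $s[\mu]=\big(\int\omega(|x|)\,d\mu\big)\sigma_0$. Here $\sigma_0$ is a probability measure on $B_{R_0}$, and $\omega:[0,\infty)\to[0,1]$ is any concave nondecreasing function with $\omega(0)=0$. This source can have an arbitrarily bad modulus of continuity, or be discontinuous. Its irregularity is compensated in \eqref{e-L} by the compression due to $b$.
\end{itemize}

\begin{remark}
The regularization cannot be avoided. Let $s=0$, and let $b$ be minus the first coordinate vector on $\{x^1\geq0\}$ and plus this vector elsewhere. Testing with $(x^1)^2$ shows that a solution starting from $\delta_0$ would stay on $\{x^1=0\}$. Testing with $x^1$ then gives a contradiction. Note also that, for a discontinuous field, a solution need not be a Filippov solution, and Theorem \ref{t-uniqueness} concerns only the latter.
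\end{remark}

Condition {\bf (L)} is the Banach space notion of dissipativity \cite{LP}, restricted to smooth potentials. The classical generation theorems do not apply directly, since even $t\mapsto\delta_t$ is nowhere differentiable for $\|\cdot\|$. We use instead stochastic particles with births and deaths, as is done for regular coefficients in \cite{FM,FMH}. We estimate them by the path coupling method of Bubley and Dyer \cite{BD}, and use the principle that Wasserstein contraction bounds the variance \cite{ollivier}. The idea of starting from empirical measures, and of reaching non-optimal plans along collision-free segments when $n\geq2$, comes from \cite{CSS2}.

The article is organized as follows. Section \ref{s-prel} collects facts about $\gw$ and turns {\bf (L)} into estimates along transport plans. Theorems \ref{t-existence}, \ref{t-necessity} and \ref{t-uniqueness} are proved in Sections \ref{s-existence}, \ref{s-necessity} and \ref{s-uniqueness}.

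\section{One-sided Lipschitz fields in generalized Wasserstein spaces}\label{s-prel}

In this section we recall the properties of $\gw$ that we need, check the examples, and derive the consequences of {\bf (L)} used in the main proofs.

\subsection{The generalized Wasserstein distance}

On signed measures with uniformly bounded supports and total variations, $\|\cdot\|$ metrizes weak convergence. In particular, $\M_{R,M}$ is compact. A \emph{partial plan} between $\mu$ and $\nu$ is a measure $\pi\geq0$ on $\R^n\times\R^n$ whose marginals are at most $\mu$ and $\nu$. By \cite{gw,gw2},
\begin{equation}\label{e-primal}
\gw(\mu,\nu)=\min_\pi c(\pi),\qquad c(\pi):=|\mu|+|\nu|-2|\pi|+\int|x-y|\,d\pi .
\end{equation}

For fixed $N$, we use the notation $\mu_x$ also for lists $x$ with repeated points. A \emph{matching} between two lists $x,y$ is a bijection between some indices of $x$ and some indices of $y$. It defines a partial plan with mass $1/N$ on each matched pair. Doubly substochastic matrices are convex combinations of partial permutation matrices. Hence every partial plan between $\mu_x$ and $\mu_y$ is a convex combination of matchings, and some matching is optimal. If $n=1$ and each list has distinct points, an optimal matching can be chosen increasing.

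The next lemma prescribes the slope of a test function at finitely many points.

\begin{lemma}\label{l-test}
Let $\eta,\delta\in(0,1)$, $\Lip(\phi)\leq1-\eta$ and $|p_i|\leq1$, and let the points $x_i$ have mutual distances larger than $2\delta$. For $|z-x_i|\leq\delta$, let $\phi^\delta(z)$ be the median of
\[
\phi(z)-\eta(\delta-|z-x_i|),\qquad \phi(x_i)+p_i\cdot(z-x_i),\qquad \phi(z)+\eta(\delta-|z-x_i|),
\]
and let $\phi^\delta=\phi$ outside these balls. Then $\Lip(\phi^\delta)\leq1$, $|\phi^\delta-\phi|\leq\eta\delta$, and $\phi^\delta(z)=\phi(x_i)+p_i\cdot(z-x_i)$ for $|z-x_i|\leq\eta\delta/2$.
\end{lemma}
\begin{proof}
The three functions are $1$-Lipschitz, and their median equals $\phi$ where $|z-x_i|=\delta$. The affine one differs from $\phi$ by at most $(2-\eta)|z-x_i|$. This is at most $\eta(\delta-|z-x_i|)$ when $|z-x_i|\leq\eta\delta/2$.
\end{proof}

\subsection{The Filippov regularization and the examples}\label{s-examples}

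Let $A_\delta$ be subsets of a compact convex set of pairs, decreasing as $\delta\downarrow0$. Then
\begin{equation}\label{e-hull}
\bigcap_\delta\co A_\delta=\co\bigcap_\delta\overline{A_\delta}.
\end{equation}
Indeed, by compactness, an open half-space containing $\bigcap_\delta\overline{A_\delta}$ contains some $A_\delta$, and one concludes by the Hahn--Banach theorem.

Assume {\bf (G)}. By \eqref{e-hull}, for each full set $\G$, the set $\F_R[\mu]$ lies in the closed convex hull of the limits of $F[\mu_q]$ along sequences $\mu_q\to\mu$ in $\G$ with $r(\mu_q)\leq R$. Its elements are thus pairs $(b\mu,\sigma)$ supported in $B_R$, with
\[
|b|\leq CR,\qquad|\sigma|\leq C(1+|\mu|),\qquad\sigma\geq-C\mu.
\]
If $F$ is continuous, then $\F_R[\mu]=\{F[\mu]\}$ for $R\geq r(\mu)$, because full sets are dense.

We now check the examples, in all of which {\bf (G)} is immediate for $R_0$ large enough. The Lipschitz condition on $V$ in \cite{PR} implies \eqref{e-euler}, see \cite{DGMS}. Testing \eqref{e-euler} with a smooth potential and differentiating at $h=0$ gives \eqref{e-L} for the transport part. The source and growth terms in \cite{PR,DGMS} are Lipschitz for $\|\cdot\|$ on each $\M_{R,M}$, so they satisfy \eqref{e-L} too.

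For the other examples, let $f$ be a smooth potential and $\pi$ an optimal partial plan. Then $f=1$ on the unmatched part of $\mu$, $f=-1$ on that of $\nu$, and $f(x)-f(y)=|x-y|$ $\pi$-a.e. Hence $\nabla f=0$ on the unmatched parts, and $\nabla f(x)=\nabla f(y)=\sgn(x-y)$ for $\pi$-a.e.\ $(x,y)$ with $x\neq y$. If $b$ does not depend on the measure, this gives
\begin{equation}\label{e-slack}
\int\nabla f\cdot b\,d(\mu-\nu)=\int(b(x)-b(y))\cdot\sgn(x-y)\,d\pi,
\end{equation}
which settles the second example. In the third one, for smooth $\omega$, the matrix $-Db(z)$ is symmetric with eigenvalues at least $\omega'(|z|)$. Integrating along the segment from $y$ to $x$, we get
\[
(b(x)-b(y))\cdot\sgn(x-y)\leq-\big|\omega(|x|)-\omega(|y|)\big|.
\]
This extends to general $\omega$ by pointwise approximation. The source contributes at most $\int|\omega(|x|)-\omega(|y|)|\,d\pi+c(\pi)$ to \eqref{e-L}, so {\bf (L)} holds with $K=1$. The same computation, with $|\sgn x-\sgn y|$ in place of $|\omega(|x|)-\omega(|y|)|$, applies to \eqref{e-counter}.

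\subsection{Estimates on empirical measures}

For the rest of Section \ref{s-prel} we assume {\bf (G)} and {\bf (L)}. Set
\[
\hat s[\mu]:=s[\mu]+C\mu\geq0,\qquad \hat F[\mu]:=(b[\mu]\mu,\hat s[\mu]).
\]
The field $\hat F$ satisfies \eqref{e-L} with the constant $\hat K:=K+C$. For $\mu_x\in\E_N$ we write $b_i(x):=b[\mu_x](x_i)$ and $\hat s(x):=\hat s[\mu_x]$. We first describe what happens when particles are moved or added.

\begin{lemma}\label{l-elementary}
Assume that all the lists below define measures in $\E_N\cap\M_{R,M}$.
\begin{enumerate}
\item Let $x,y$ have the same length $k$ and, if $n=1$, the same ordering. Then
\begin{equation}\label{e-move}
\frac1N\sum_{i=1}^k(b_i(x)-b_i(y))\cdot\sgn(x_i-y_i)+\|\hat s(x)-\hat s(y)\|\leq\frac{\hat K}N\sum_{i=1}^k|x_i-y_i|.
\end{equation}
\item Let $(x,z)$ be the list $x$ with a point $z$ appended. If $\psi\in\B$ and $\psi(z)=1$, then
\begin{equation}\label{e-add}
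\frac1N\sum_{i=1}^k|b_i(x,z)-b_i(x)|+\int\psi\,d(\hat s(x,z)-\hat s(x))\leq\frac{\hat K}N.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove \eqref{e-move} when the points of $x(t):=y+t(x-y)$ are distinct for all $t\in[0,1]$. Choose $\delta_0\in(0,1)$ such that their mutual distances exceed $2\delta_0$. Put $p_i:=\sgn(x_i-y_i)$ and $D:=\max_i|x_i-y_i|$, and fix $\phi\in(1-\eta)\B$.

We use a potential that travels with the particles and is averaged over many scales. Let $\phi_t^\delta$ be given by Lemma \ref{l-test} for the points $x_i(t)$. Fix an integer $m$ and put $\delta_l:=(\eta/3)^l\delta_0$ and $\rho:=\eta\delta_m/4$. Let $f_t$ be the convolution of $\frac1m\sum_{l=1}^m\phi_t^{\delta_l}$ with a nonnegative mollifier supported in $B_\rho$. Then $f_t\in\B\cap C^1$, $|f_t-\phi|\leq2\delta_0$, and $\nabla f_t=p_i$ within distance $\rho$ of $x_i(t)$.

For fixed $z$, the function $t\mapsto\phi^\delta_t(z)$ is $2D$-Lipschitz. It is constant while the distance from $z$ to the particles exceeds $\delta$. While this distance is below $\eta\delta/2$, it equals $\phi(x_i(t))+p_i\cdot(z-x_i(t))$ for some $i$, and this is nonincreasing in $t$. The intervals $[\eta\delta_l/2,\delta_l]$ are disjoint, so at each time at most one scale contributes a positive derivative. Therefore
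\begin{equation}\label{e-scales}
f_{t'}-f_t\leq\frac{2D}m(t'-t)\qquad\text{for }t<t'.
\end{equation}
If $D(t'-t)\leq\rho$, then $f_t$ is a smooth potential for $(\mu_{x(t')},\mu_{x(t)})$. Define
\[
H(t):=\frac1N\sum_ip_i\cdot b_i(x(t))+\int f_t\,d\hat s(x(t)).
\]
For such $t,t'$, condition {\bf (L)}, \eqref{e-scales} and $\hat s\geq0$ give
\[
H(t')-H(t)\leq(t'-t)\Big(\frac{\hat K}N\sum_i|x_i-y_i|+\frac{2D}m\,C(1+2M)\Big).
\]
Sum over a fine partition of $[0,1]$, and let $m\to\infty$ and $\delta_0\to0$. Taking the supremum over $\phi$ and $\eta$ proves \eqref{e-move}.

This case covers $n=1$. For $n\geq2$, choose a list $w$ close to $(x+y)/2$, with $w_i=x_i$ whenever $x_i=y_i$. Particles $i,i'$ collide on the segment from $y$ to $w$ only if $w_i-w_{i'}$ lies on the half-line spanned by $y_{i'}-y_i$. The same holds with $x$ in place of $y$. Two particles at rest never collide, so almost every choice of the free points $w_i$ avoids all collisions. Add \eqref{e-move} for $(x,w)$ and $(w,y)$, and let $w\to(x+y)/2$. The terms containing $b_i(w)$ cancel in the limit, since they are bounded.

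We now prove \eqref{e-add}. Set $p_i:=\sgn(b_i(x,z)-b_i(x))$ and
\[
\phi:=(1-2\eta)\psi+2\eta\,(1-|\cdot-z|/2)_+,\qquad 0<\eta<1/2 .
\]
Then $\Lip(\phi)\leq1-\eta$, $\phi(z)=1$, and $|\phi|<1$ away from $z$. For small $\delta$, the function $\min\{1,\phi^\delta+\delta\}$ belongs to $\B$, equals $1$ near $z$, and has gradient $p_i$ near $x_i$. A sufficiently fine mollification is a smooth potential for $(\mu_{(x,z)},\mu_x)$ with the same properties. Apply {\bf (L)}, then let $\delta\to0$ and $\eta\to0$.
\end{proof}

We call $\mu_x\in\E_N$, or the list $x$, \emph{regular} if $y\mapsto F[\mu_y]$ is continuous at $x$ on $(\R^n)^k$. The zero measure is regular.

\begin{lemma}\label{l-regular}
The regular measures form a full set.
\end{lemma}
\begin{proof}
By \eqref{e-move}, $\hat s$ is continuous wherever the locally bounded map $\mathbf b:=(b_1,\dots,b_k)$ is continuous. At a discontinuity point, $\mathbf b$ has two different cluster values. Such a point therefore belongs to one of the countably many sets
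\[
A=\overline{\{e\cdot\mathbf b>\alpha'\}}\cap\overline{\{e\cdot\mathbf b<\alpha\}},
\]
where $\alpha<\alpha'$ are rational, $e$ ranges over a countable dense subset of $(\mathbb S^{n-1})^k$, and closures are taken among lists of distinct points. Let $y\in A$, and let $x\in A$ be close to $y$, with $x_i\neq y_i$ for all $i$. Passing to the limit in \eqref{e-move}, with $R$ large enough, gives
\[
\alpha'-\alpha\leq2CR\sum_i|e_i-\sgn(x_i-y_i)|+\hat K\sum_i|x_i-y_i|.
\]
This fails when $x-y$ is small and lies in a narrow open cone around $e$. Hence $A$ has no point of density, and it is negligible.
\end{proof}

\subsection{Estimates along arbitrary plans for $n\geq2$}

In this section $n\geq2$. Given pairs $a=(b\mu,\sigma)$ and $a'=(b'\nu,\sigma')$, put $\hat\sigma:=\sigma+C\mu$ and $\hat\sigma':=\sigma'+C\nu$. We study the inequality
\begin{equation}\label{e-total}
\int(b(x)-b'(y))\cdot\sgn(x-y)\,d\pi+\|\hat\sigma-\hat\sigma'\|\leq K'c(\pi)
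\end{equation}
for arbitrary partial plans $\pi$ between $\mu$ and $\nu$.

\begin{lemma}\label{l-total}
For all $R,M$ there is $K'$ such that \eqref{e-total} holds for $a=F[\mu]$, $a'=F[\nu]$ and all $\pi$, whenever $\mu,\nu\in\M_{R,M}$ are regular and have disjoint supports.
\end{lemma}
\begin{proof}
We first take arbitrary $\mu=\mu_x$ and $\nu=\mu_y$ in the same $\E_N$. Both sides of \eqref{e-total} are affine in $\pi$, so we may assume that $\pi$ is a matching. By symmetry, we may assume that the lengths $k,k'$ of $x,y$ satisfy $k\geq k'$. Append to $y$ a total of $k-k'$ distinct points of $B_{R+3}\setminus B_{R+2}$, and call the result $\tilde y$.

Given $\phi\in\B$, the function $\psi:=\max\{\phi,\min\{1,|\cdot|-R-1\}\}$ belongs to $\B$. It equals $\phi$ on $B_R$ and $1$ outside $B_{R+2}$. Repeated use of \eqref{e-add}, with the constant for $(R+3,M)$, gives
\[
\frac1N\sum_{i\leq k'}|b_i(\tilde y)-b_i(y)|+\int\psi\,d(\hat s(\tilde y)-\hat s(y))\leq\hat K\,\frac{k-k'}N\leq\hat Kc(\pi).
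\]
Complete $\pi$ to a bijection between $x$ and $\tilde y$, and add the corresponding inequality \eqref{e-move}. There are at most $Nc(\pi)$ new pairs, and each contributes at most $(2C(R+3)+\hat K(2R+3))/N$. Since $\hat s(x)$ and $\hat s(y)$ are supported in $B_R$, the supremum over $\phi$ gives \eqref{e-total}.

To compare different values of $N$, we prove the following claim. \emph{Let $\mu_x\in\E_N$ be regular. Let $\nu_q\in\E_{mN}$ be obtained by replacing each $x_i$ with $m$ points that tend to $x_i$ as $q\to\infty$. Then $\hat F[\nu_q]\to\hat F[\mu_x]$.}

Let $\hat a$ be a cluster point of $\hat F[\nu_q]$. Fix unit vectors $e_i$ and $f\in\B\cap C^1$ with $\nabla f=e_i$ near $x_i$. Let $\lambda_\tau\in\E_{mN}$ have the atoms $x_i+\frac lm\tau e_i$, $1\leq l\leq m$. For small $\tau>0$, $f$ is a smooth potential for $(\mu_{x+\tau e},\lambda_\tau)$, so
\[
\langle\hat F[\mu_{x+\tau e}]-\hat F[\lambda_\tau],f\rangle\leq O(\tau).
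\]
Applying \eqref{e-move} to $\lambda_\tau,\nu_q$ and passing to the limit in $q$ gives $\langle\hat F[\lambda_\tau]-\hat a,f\rangle\leq O(\tau)$. Add the two inequalities and let $\tau\to0$. By regularity, $\langle\hat F[\mu_x]-\hat a,f\rangle\leq0$. Equality holds, since $-f$ is also admissible. By Lemma \ref{l-test}, for fixed $e$ the admissible functions $f$ are uniformly dense in $\B$. Letting $f\to0$ and varying $e$ shows that the vector parts of $\hat F[\mu_x]$ and $\hat a$ agree. Then so do the sources, and the claim follows.

Finally, let $\mu\in\E_N$ and $\nu\in\E_{N'}$ be as in the statement. Split their atoms to obtain measures in $\E_{NN'}\cap\M_{R+1,M}$, and spread each mass $\pi(\{(x_i,y_{i'})\})$ uniformly over the corresponding pairs of fragments. Apply the first part and let the fragments merge. Since $x_i\neq y_{i'}$, the directions converge, and the claim gives \eqref{e-total}.
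\end{proof}

We now pass to the regularized field. The difficulty is the mass of $\pi$ on the diagonal, where $\sgn(x-y)$ is discontinuous.

\begin{proposition}\label{p-total}
For all $R,M$ there is $K'$ such that \eqref{e-total} holds for all $\mu,\nu\in\M_{R,M}$, $a\in\F_R[\mu]$, $a'\in\F_R[\nu]$ and all partial plans $\pi$.
\end{proposition}
\begin{proof}
We take the constant of Lemma \ref{l-total} for $(R+1,M+1)$.

{\bf Step 1: reductions.} For velocities bounded by $CR$, weak convergence of $b\mu$ is weak$^*$ convergence of $b$ in $L^\infty(\mu)$. Thus the left-hand side of \eqref{e-total} is convex and continuous in $(a,a')$. By Lemma \ref{l-regular} and \eqref{e-hull}, we may assume that $a$ and $a'$ are limits of values of $F$ at regular measures.

Write the diagonal part of $\pi$ as $(\mathrm{id},\mathrm{id})\#(\alpha+\beta)$, with $\alpha$ atomless and $\beta$ purely atomic. Replace $(\mathrm{id},\mathrm{id})\#\alpha$ by $\sum_Q\alpha|_Q\otimes\alpha|_Q/\alpha(Q)$, where $Q$ ranges over the dyadic cubes of side $2^{-l}$ with $\alpha(Q)>0$. This measure has the same marginals and does not charge the diagonal. The cost changes by $O(2^{-l})$. Since $\sgn(x-y)$ is antisymmetric, the left-hand side of \eqref{e-total} changes by at most
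\[
\|b-E_lb\|_{L^1(\alpha)}+\|b'-E_lb'\|_{L^1(\alpha)},
\]
where $E_l$ is the $\alpha$-average on each cube. This tends to $0$ as $l\to\infty$. Discarding all but finitely many atoms of $\beta$ leaves the left-hand side unchanged and changes the cost arbitrarily little. We may therefore assume that the diagonal part of $\pi$ lies over a finite set $Z\subset B_R$.

{\bf Step 2: directions of approach.} Let $\Sigma$ be the closure of
\[
\big\{\big(x,(\sgn(x-z))_{z\in Z}\big):\ x\in B_{R+1}\setminus Z\big\}.
\]
This compact space consists of $B_{R+1}\setminus Z$ and of the points $(z,e)\in Z\times\mathbb S^{n-1}$. We denote by $\bar\xi\in B_{R+1}$ the projection of $\xi\in\Sigma$. A triple $(\tilde\mu,\tilde b,\hat\sigma)$ is called a \emph{trace} if there are regular $\mu_q\in\M_{R+1,M+1}$, not charging $Z$, such that
\[
\mu_q\to\tilde\mu\quad\text{and}\quad b[\mu_q]\mu_q\to\tilde b\tilde\mu\quad\text{weakly on }\Sigma,\qquad \hat s[\mu_q]\to\hat\sigma.
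\]
By Lemma \ref{l-regular} and compactness, every nonnegative measure on $\Sigma$ of mass at most $M$ is the first entry of a trace. By regularity, the atoms of $\mu_q$ can be moved slightly so as to avoid any given countable set, without changing the limits.

Consider two traces $(\tilde\mu,\tilde b,\hat\sigma)$ and $(\tilde\nu,\tilde b',\hat\sigma')$. Let $\gamma$ be a partial plan between $\tilde\mu$ and $\tilde\nu$ that does not charge $\{\bar\xi=\bar\zeta\notin Z\}$, and let $c(\gamma)$ be the cost of its projection. Define $\kappa(\xi,\zeta):=\sgn(\bar\xi-\bar\zeta)$ if $\bar\xi\neq\bar\zeta$, and $\kappa((z,e),(z,e')):=e$. We claim that
\begin{equation}\label{e-trace}
\int(\tilde b(\xi)-\tilde b'(\zeta))\cdot\kappa(\xi,\zeta)\,d\gamma+\|\hat\sigma-\hat\sigma'\|\leq K'c(\gamma).
\end{equation}

Choose defining sequences $\mu_q,\nu_{q'}$ such that the atoms of all $\mu_q$ avoid those of all $\nu_{q'}$ and those of the projection of $\tilde\nu$. Optimal transport between the normalized measures gives, along a subsequence, sub-probability kernels $p_q$ with
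\[
\int p_q(\xi)\,d\tilde\mu(\xi)\leq\mu_q,\qquad p_q(\xi)\to\delta_\xi\ \text{ for $\tilde\mu$-a.e.\ }\xi .
\]
(If $\tilde\mu=0$, take $p_q=0$.) Testing with continuous functions shows that $\xi\mapsto\int b[\mu_q]\,dp_q(\xi)$ converges to $\tilde b$ weakly$^*$ in $L^\infty(\tilde\mu)$. Choose $p'_{q'}$ in the same way for $\nu_{q'}$, and apply Lemma \ref{l-total} to the partial plan $\int p_q(\xi)\otimes p'_{q'}(\zeta)\,d\gamma$.

Let first $q'\to\infty$. For $\gamma$-a.e.\ $(\xi,\zeta)$, the point $\bar\zeta$ is not an atom of $\mu_q$, so $\sgn(x-y)$ tends to $\sgn(x-\bar\zeta)$ for each atom $x$. Then let $q\to\infty$. As $x\to\xi$ in $\Sigma$, the vector $\sgn(x-\bar\zeta)$ tends to $\kappa(\xi,\zeta)$. By dominated convergence, $\sgn(x-y)$ can be replaced by $\kappa(\xi,\zeta)$ in this iterated limit. The weak$^*$ convergence of the velocities then gives \eqref{e-trace}.

Exchanging the two traces proves \eqref{e-trace} with $\kappa((z,e),(z,e'))=-e'$. By averaging, it also holds with
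\begin{equation}\label{e-kappa}
\kappa((z,e),(z,e'))=\tfrac12(e-e').
\end{equation}

{\bf Step 3: rotating the directions.} After moving atoms off $Z$ and extracting subsequences, the pairs $a,a'$ are projections of traces $(\tilde\mu,\tilde b,\hat\sigma)$, $(\tilde\nu,\tilde b',\hat\sigma')$. Disintegrate $\tilde\mu=\int\tilde\mu_x\,d\mu$ and $\tilde\nu=\int\tilde\nu_y\,d\nu$, and set $\gamma:=\int\tilde\mu_x\otimes\tilde\nu_y\,d\pi$. Note that $\int\tilde b\,d\tilde\mu_x=b(x)$ and $\int\tilde b'\,d\tilde\nu_y=b'(y)$.

Fix $m\geq2$. For $\gamma$-a.e.\ $(\xi,\zeta)$, choose points $\xi_0=\xi,\xi_1,\dots,\xi_m=\zeta$ in a Borel way, as follows.
\begin{itemize}
\item If $\bar\xi\neq\bar\zeta$, their projections are equally spaced on the segment from $\bar\xi$ to $\bar\zeta$.
\item If $\xi=(z,e)$ and $\zeta=(z,e')$, then $\xi_l=(z,e_l)$, where the $e_l$ are equally spaced on a shortest arc of $\mathbb S^{n-1}$ from $e$ to $e'$. Such an arc exists because $n\geq2$.
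\end{itemize}
For $0<l<m$, choose a trace with first entry $\xi_l\#\gamma$. For $l=0$ and $l=m$, use the given traces. Let $v_l$ be the velocity of the $l$-th trace at $\xi_l$, so that $|v_l|\leq C(R+1)$.

Add the inequalities \eqref{e-trace}--\eqref{e-kappa} for the plans $(\xi_l,\xi_{l+1})\#\gamma$. Their costs sum to $c(\pi)$, and their source terms sum to at least $\|\hat\sigma-\hat\sigma'\|$. Where $\bar\xi\neq\bar\zeta$, the velocity terms telescope and give the integral in \eqref{e-total}. Where $\bar\xi=\bar\zeta$, twice their sum is
\[
\sum_{l=0}^{m-1}(v_l-v_{l+1})\cdot(e_l-e_{l+1})
=v_0\cdot(e_0-e_1)+v_m\cdot(e_m-e_{m-1})+\sum_{l=1}^{m-1}v_l\cdot(2e_l-e_{l-1}-e_{l+1}).
\]
The first differences of $e_l$ are $O(1/m)$ and the second differences are $O(1/m^2)$. The sum is therefore $O(1/m)$, uniformly in $(\xi,\zeta)$. Letting $m\to\infty$ proves \eqref{e-total}.
\end{proof}

\section{Proof of the main theorems}

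In this section we prove existence, then the necessity of {\bf (L)}, and finally the two statements about uniqueness.

\subsection{Existence -- Proof of Theorem \ref{t-existence}}\label{s-existence}

We construct $S$ as a limit of Markov processes. A small noise keeps the particles in regular configurations, and Lemma \ref{l-elementary} gives a stability estimate for their laws. This estimate then forces the limit to be deterministic.

We use the following theorem of Veretennikov \cite{ver}. If $u:\R^d\to\R^d$ is bounded and Borel, $\eps>0$, and $\beta$ is a Brownian motion, then $dX=u(X)\,dt+\eps\,d\beta$ has a pathwise unique strong solution for each initial point. By Girsanov's theorem, the law of $X_t$ is absolutely continuous for $t>0$.

\medskip
{\bf Step 1: the particle system.} Let $N$ be large, and put
\[
\ell:=\log N,\qquad\eps:=e^{-N},\qquad\lambda:=CN(1+3\ell).
\]
The states are the measures $\mu_x$, with repeated points allowed, of mass at most $\ell+1$. They form a Polish space for $\gw$. A state is \emph{active} if it is regular and belongs to $\M_{\ell,\ell}$. The active lists form a Borel set on which $F$ is continuous. Let $\chi$ be its indicator function.

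Between jumps, the particles solve
\begin{equation}\label{e-sde}
dX_i=\chi(X)\,b_i(X)\,dt+\eps\,d\beta_i,
\end{equation}
with independent Brownian motions $\beta_i$, $i\leq N(\ell+1)$. The jumps have generator
\[
J\Phi(\mu_x):=\chi(x)\Big(N\int\big[\Phi(\mu_x+\tfrac1N\delta_z)-\Phi(\mu_x)\big]\,d\hat s(x)(z)+C\sum_i\big[\Phi(\mu_x-\tfrac1N\delta_{x_i})-\Phi(\mu_x)\big]\Big).
\]
Their total rate is at most $\lambda$. We realize them by applying the Markov kernel $I+J/\lambda$ at the rings of a Poisson clock of rate $\lambda$. This defines a Markov process $\mu^N_t$, with transition operators $P_t$. For $t>0$, the particles diffuse between the last ring and time $t$. Hence $\mu_t^N$ almost surely belongs to any given full set.

Fix $R\geq R_0$, $M$ and $T$, and take $\mu^N_0\in\M_{R,M}$. Put $\alpha:=N^{-1/4}$. Let $\Omega_N$ be the event that, on $[0,T]$, the compensated numbers of births and of deaths are at most $N\alpha$ in absolute value, and that
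\[
2\eps\,(1+\text{number of rings})\max_i\sup_{t\leq T}|\beta_i(t)|\leq\alpha .
\]
By the inequalities of Doob and Markov, $\PP(\Omega_N^c)=O(\ell N^{-1/2})$. By {\bf (G)}, jumps do not increase $r$. Thus, on $\Omega_N$,
\[
r(\mu_t^N)\leq r(\mu_0^N)+\alpha+C\int_0^tr(\mu^N_\tau)\,d\tau,\qquad
|\mu^N_t|\leq M+2\alpha+C\int_0^t(1+|\mu^N_\tau|)\,d\tau .
\]
Gronwall's lemma gives, on $\Omega_N$ and for $t\leq T$,
\begin{equation}\label{e-bounds}
r(\mu^N_t)\leq(r(\mu_0^N)+\alpha)e^{Ct}<R':=(R+2)e^{CT},\qquad|\mu_t^N|\leq M':=(M+3)e^{CT}.
\end{equation}
On this event the drifts are bounded and the jump rate is $O(N)$. Each jump has size $1/N$, so there is $A=A(R,M,T)$ with
\begin{equation}\label{e-time}
\gw(\mu^N_t,\mu^N_{t'})\leq A(|t-t'|+\alpha)\qquad\text{on }\Omega_N .
\end{equation}
From now on $K:=K(R',M')$, and $N$ is so large that $\ell\geq\max\{R',M'\}$.

\medskip
{\bf Step 2: an inequality for the generator.} Let $\Phi:\M\to\R$ be $1$-Lipschitz. Let $\mu_x,\mu_y\in\M_{R',M'}$ be active, and fix a matching between them, increasing if $n=1$. Label the matched pairs as $(x_i,y_i)$, $i\leq k$. Let $c$ be the cost of the matching, and put
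\[
p_i:=\sgn(x_i-y_i),\qquad\theta:=c-\Phi(\mu_x)+\Phi(\mu_y)\geq0.
\]
We claim that, for a constant $\Gamma$ independent of $\Phi,x,y$,
\begin{equation}\label{e-generator}
\frac1N\sum_{i\leq k}p_i\cdot(b_i(x)-b_i(y))+J\Phi(\mu_x)-J\Phi(\mu_y)\leq Kc+\Gamma\theta .
\end{equation}

We first treat transport and births. Join $x$ to $y$ by a chain of lists: remove the unmatched points of $x$ one at a time, move all the matched points, and add the unmatched points of $y$ one at a time. For a list $u$ in this chain, define
\[
\phi_u(z):=N\big[\Phi(\mu_u+\tfrac1N\delta_z)-\Phi(\mu_u)\big],\qquad
H(u):=\frac1N\sum_{i\leq k}p_i\cdot b_i(u)+\int\phi_u\,d\hat s(u).
\]
Note that $\phi_u\in\B$. For consecutive lists $u,v$, let $c_{uv}$ be the cost of the step and put $\theta_{uv}:=c_{uv}-\Phi(\mu_u)+\Phi(\mu_v)\geq0$. These quantities sum to $c$ and $\theta$ along the chain. Since $\Phi$ is $1$-Lipschitz, $\phi_u\leq\phi_v+N\theta_{uv}$. Define $\psi\in\B$ as follows.
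\begin{itemize}
\item If the step removes $z$, let $\psi:=\min\{1,\phi_v+N\theta_{uv}\}$. Here $\phi_v(z)=1-N\theta_{uv}$, so $\psi(z)=1$.
\item If it moves the matched points, let $\psi:=\phi_u$.
\item If it adds $z$, let $\psi:=\max\{-1,\phi_u-N\theta_{uv}\}$. Here $\phi_u(z)=N\theta_{uv}-1$, so $\psi(z)=-1$.
\end{itemize}
In each case $\phi_u-N\theta_{uv}\leq\psi\leq\phi_v+N\theta_{uv}$. Since $\hat s\geq0$, it follows that
\[
\int\phi_u\,d\hat s(u)-\int\phi_v\,d\hat s(v)\leq\int\psi\,d(\hat s(u)-\hat s(v))+2\lambda\theta_{uv}.
\]
Apply \eqref{e-add}, \eqref{e-move}, or \eqref{e-add} with $-\psi$, respectively. This gives $H(u)-H(v)\leq\hat Kc_{uv}+2\lambda\theta_{uv}$. Summing along the chain, we get $H(x)-H(y)\leq(K+C)c+2\lambda\theta$.

For deaths, group the particles into units, each of which is a matched pair or an unmatched particle. The costs $c_g$ of the units sum to $c$. After the unit $g$ is removed, the two values of $\Phi$ differ by at most $c-c_g$. Their difference has thus increased by at most $\theta-c_g$. Deaths therefore contribute at most $C\sum_g(\theta-c_g)\leq2\lambda\theta-Cc$. This proves \eqref{e-generator} with $\Gamma=4\lambda$.

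\medskip
{\bf Step 3: stability of the laws.} We prove that, for all $1$-Lipschitz $\Phi$, all states $\mu,\nu\in\M_{R,M}$ and all $t\leq T$,
\begin{equation}\label{e-stable}
|P_t\Phi(\mu)-P_t\Phi(\nu)|\leq e^{Kt}\gw(\mu,\nu)+\omega_N,
\end{equation}
where $\omega_N=\omega_N(R,M,T)\to0$.

Normalize $\Phi(0)=0$. In this step, error terms in $h$ may depend on $N$ but not on $\Phi$. Let $D_t$ be the transition operators of \eqref{e-sde} without jumps. Then $\|D_t\Phi-\Phi\|_\infty=O(\sqrt t)$. Conditioning on the number of rings in $[0,h]$, we get, uniformly on the state space,
\begin{align*}
P_h\Phi&=e^{-\lambda h}D_h\Phi+e^{-\lambda h}\int_0^hD_t(\lambda I+J)D_{h-t}\Phi\,dt+O(h^2)\\
&=D_h\Phi+\int_0^hD_tJ\Phi\,dt+O(h^{3/2}).
\end{align*}
Take two states $\mu_x,\mu_y$ and an optimal matching. Solve \eqref{e-sde} from $x$ and from $y$, using the same Brownian motion for matched particles, and call the solutions $X,Y$. Define $c_t,\theta_t$ from $X_t,Y_t$ and this fixed matching, as in Step 2. The noise cancels in $X_i-Y_i$. Hence $c_t$ is Lipschitz, and its a.e.\ derivative $\dot c_t$ is the first sum in \eqref{e-generator} with $\chi b_i$ in place of $b_i$. Thus
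\begin{equation}\label{e-short}
P_h\Phi(\mu_x)-P_h\Phi(\mu_y)=c_0-\EE\theta_h+\EE\int_0^h\big(\dot c_t+J\Phi(\mu_{X_t})-J\Phi(\mu_{Y_t})\big)dt+O(h^{3/2}),
\end{equation}
where $c_0=\gw(\mu_x,\mu_y)$. The integrand is bounded by $A_0\ell^2$, with $A_0$ depending only on $C$. So, for all pairs of states,
\begin{equation}\label{e-crude}
P_h\Phi(\mu_x)-P_h\Phi(\mu_y)\leq c_0+A_0\ell^2h+O(h^{3/2}).
\end{equation}

Call a state \emph{good} if its points are distinct, $r<R'$, and its mass is at most $M'$. Let both states be good, and choose the matching increasing if $n=1$. With probability tending to $1$ as $h\to0$, both solutions remain good on $[0,h]$, and so keep their ordering if $n=1$. They are then active for a.e.\ $t$, and \eqref{e-generator} applies. Since $\EE|\theta_t-\theta_h|=O(\sqrt h)$ for $t\leq h$, formula \eqref{e-short} gives
\begin{equation}\label{e-fine}
P_h\Phi(\mu_x)-P_h\Phi(\mu_y)\leq(1+Kh)c_0-(1-\Gamma h)\EE\theta_h+o(h)\leq(1+Kh)c_0+o(h).
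\end{equation}
The term $o(h)$ may depend on $x,y$, but it is uniform in $\Phi$.

Let $w(t)$ be the $1$-Wasserstein distance, with ground metric $\gw$, between the laws at time $t$ of the processes started from $\mu$ and $\nu$. It is continuous in $t$. For $0<t<T$, take an optimal coupling $\Pi$ of these laws. By the Markov property and Kantorovich--Rubinstein duality,
\[
w(t+h)\leq\int\sup_\Phi\big(P_h\Phi(\mu_x)-P_h\Phi(\mu_y)\big)\,d\Pi .
\]
By Step 1, both states are good outside a set of $\Pi$-measure $O(\ell N^{-1/2})$. Use \eqref{e-fine} on good pairs and \eqref{e-crude} on the others. Fatou's lemma applies because of \eqref{e-crude}, and it yields
\[
\limsup_{h\downarrow0}\frac{w(t+h)-w(t)}h\leq Kw(t)+O(\ell^3N^{-1/2}).
\]
Gronwall's lemma now proves \eqref{e-stable}.

\medskip
{\bf Step 4: the limit is a deterministic semigroup.} Let $\Phi$ be bounded and $1$-Lipschitz. Fix $t\leq T$ and an integer $m$, and put $t_l:=lt/m$ and $g_l:=P_{t-t_l}\Phi$. The sequence $g_l(\mu^N_{t_l})$ is a martingale. Its increments are orthogonal, and conditional expectation minimizes the mean square error. Hence
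\[
\operatorname{Var}\Phi(\mu^N_t)\leq\sum_{l=1}^m\EE\big|g_l(\mu^N_{t_l})-g_l(\mu^N_{t_{l-1}})\big|^2 .
\]
Use \eqref{e-time}, and \eqref{e-stable} with $(R',M')$ in place of $(R,M)$. On $\Omega_N$, each difference is at most $A'/m+o(1)$ as $N\to\infty$, with $A'$ independent of $m$ and $N$. Therefore $\limsup_N\operatorname{Var}\Phi(\mu_t^N)\leq A'^2/m$ for every $m$, that is,
\begin{equation}\label{e-var}
\operatorname{Var}\Phi(\mu_t^N)\to0 .
\end{equation}

Choose a countable set that is dense in each $\M_{R,M}$ with integer $R,M$. For each $\mu$ in this set, choose states $\mu_0^N\to\mu$ in $\M_{r(\mu),|\mu|}$. By \eqref{e-bounds} and compactness, there is one subsequence along which the laws of $\mu_t^N$ converge for all these $\mu$ and all rational $t$. By \eqref{e-var}, each limit law is concentrated at a single measure, which we call $S_t\mu$.

By \eqref{e-time} and \eqref{e-stable}, $S$ extends to all $t\geq0$ and $\mu\in\M$. Moreover, along the subsequence,
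\begin{equation}\label{e-conv}
\mu^N_t\to S_t\mu\ \text{ in probability, whenever }\mu_0^N\to\mu\text{ within some }\M_{R,M}.
\end{equation}
Passing to the limit in \eqref{e-bounds}, \eqref{e-time} and \eqref{e-stable} gives {\bf Property 3} of Definition \ref{d-semigroup}, the bound on $r(S_t\mu)$, and \eqref{e-sharp} when $K$ is global.

By \eqref{e-conv} and compactness, $P_t\Phi-\Phi\circ S_t\to0$ uniformly on the states in any $\M_{R,M}$. Passing to the limit in $\EE\Phi(\mu^N_{t+t'})=\EE P_t\Phi(\mu^N_{t'})$ gives $\Phi(S_{t+t'}\mu)=\Phi(S_tS_{t'}\mu)$. This proves {\bf Property 1}.

\medskip
{\bf Step 5: the trajectories are Filippov solutions.} Let $\mu_0^N\to\mu$ in $\M_{R,M}$, and set $a_t^N:=\EE\big[(\chi F)[\mu^N_t]\,\big|\,\Omega_N\big]$. For $f\in C_c^\infty$, It\^o's formula gives
\[
\EE\int f\,d(\mu^N_t-\mu^N_0)=\int_0^t\EE\Big(\langle(\chi F)[\mu^N_\tau],f\rangle+\frac{\eps^2}2\int\Delta f\,d\mu^N_\tau\Big)d\tau .
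\]
The total variation of $\chi F$ is $O(\ell^2)$, and $\ell^2\PP(\Omega_N^c)\to0$. Hence
\[
\int_0^t\langle a^N_\tau,f\rangle\,d\tau\to\int f\,d(S_t\mu-\mu).
\]

All the $a^N_t$ lie in one compact convex set of pairs. A suitably weighted dense sequence of test functions embeds this set affinely and homeomorphically in a separable Hilbert space. By weak compactness in $L^2$ and Mazur's lemma, suitable convex combinations of $\{a^N:N\geq m\}$ converge for a.e.\ $t$ as $m\to\infty$. Their limit $a_t$ satisfies \eqref{e-weak} for the curve $S_t\mu$, first for $f\in C_c^\infty$ and then for $f\in C^1$ by approximation.

Finally, fix $t>0$, a full set $\G$ and $\delta>0$. With probability tending to $1$, the state $\mu^N_t$ is active, belongs to $\G$, has $r\leq R'$, and lies within distance $\delta$ of $S_t\mu$. Hence the distance from $a_t^N$ to
\[
\co\{F[\nu]:\ \nu\in\G,\ r(\nu)\leq R',\ \gw(S_t\mu,\nu)<\delta\}
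\]
tends to $0$, and the same holds for the convex combinations. Thus $a_t\in\F_{R'}[S_t\mu]$ at every $t>0$ at which they converge. This proves {\bf Property 2}. \hfill$\square$

\subsection{Necessity -- Proof of Theorem \ref{t-necessity}}\label{s-necessity}

Since $\mathbf F$ has convex values and closed graph, \eqref{e-hull} gives, for $R\geq r(\mu)$,
\begin{equation}\label{e-closed}
\bigcap_{\delta>0}\co\bigcup\{\mathbf F[\nu]:\ r(\nu)\leq R,\ \gw(\mu,\nu)<\delta\}=\mathbf F[\mu].
\end{equation}
For any selection $F$ we thus have $\F_R[\mu]\subset\mathbf F[\mu]$. If $F$ satisfies {\bf (L)}, Theorem \ref{t-existence} provides the required semigroup.

Conversely, let $S$ be given. For each $\mu$, choose pairs $a_t^\mu\in\mathbf F[S_t\mu]$ that drive its trajectory on $[0,1]$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define
\[
F[\mu]:=\lim_{m\to\mathcal U}\ m\int_0^{1/m}a^\mu_t\,dt .
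\]
The limit exists by compactness, and it belongs to $\mathbf F[\mu]$ by \eqref{e-closed}. Let $f$ be a smooth potential for $\mu,\nu\in\M_{R,M}$, and let $\Lambda$ be given by Definition \ref{d-semigroup} with $T=1$. For $h\leq1$,
\[
\int_0^h\langle a_t^\mu-a_t^\nu,f\rangle\,dt=\int f\,d(S_h\mu-S_h\nu)-\gw(\mu,\nu)\leq(e^{\Lambda h}-1)\gw(\mu,\nu).
\]
Take $h=1/m$, multiply by $m$, and pass to the limit along $\mathcal U$. This proves {\bf (L)} with constant $\Lambda$, or with constant $K$ if \eqref{e-sharp} holds. \hfill$\square$

\subsection{Uniqueness -- Proof of Theorem \ref{t-uniqueness}}\label{s-uniqueness}

We use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. Let $b$ be bounded and Borel. Every weakly continuous solution of $\partial_t\rho+\operatorname{div}(b\rho)=0$ in finite nonnegative measures is the family of time marginals of a measure concentrated on integral curves of $b$. The next lemma allows us to apply it in the presence of a source.

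\begin{lemma}\label{l-sub}
Let $\rho_t$ be driven by $(b_t\rho_t,g_t)$, with $b$ bounded and Borel and $g_t\geq0$. Then there is a curve $\check\rho_t$, driven by $(b_t\check\rho_t,0)$, with $\check\rho_0=\rho_0$ and $0\leq\check\rho_t\leq\rho_t$.
\end{lemma}
\begin{proof}
We may assume $\rho_0\neq0$. Let $G_\eps$ be a Gaussian mollifier, and put $\rho^\eps:=\rho*G_\eps$ and $b^\eps:=((b\rho)*G_\eps)/\rho^\eps$. The field $b^\eps$ is bounded and locally Lipschitz in space. Let $\check\rho_t^\eps$ be the image of $\rho_0^\eps$ under its flow. Duhamel's formula gives $\check\rho_t^\eps\leq\rho_t^\eps$. These curves are tight and equi-Lipschitz, so a subsequence converges to a curve $\check\rho_t\leq\rho_t$ with $\check\rho_0=\rho_0$. For each continuous compactly supported field $u(t,x)$,
\[
\limsup_{\eps\to0}\iint|b^\eps-u|\,d\rho_t^\eps\,dt\leq\iint|b-u|\,d\rho_t\,dt,
\]
and the right-hand side can be made arbitrarily small. Hence $b^\eps\check\rho^\eps\to b\check\rho$ weakly in space-time, and the equation passes to the limit.
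\end{proof}

{\it Proof of Theorem \ref{t-uniqueness} for $n\geq2$.} Let $\mu_t,\nu_t$ be Filippov solutions on $[0,T]$, driven by $(b_t\mu_t,\sigma_t)$ and $(b'_t\nu_t,\sigma'_t)$. We may use common values of $R,M$ and take $b,b'$ jointly Borel. Both curves are Lipschitz, and so is $w(t):=\gw(\mu_t,\nu_t)$.

Define $\hat\sigma_t:=\sigma_t+C\mu_t\geq0$ and $\rho_t:=e^{Ct}\mu_t$. The curve $\rho_t$ is driven by $(b_t\rho_t,e^{Ct}\hat\sigma_t)$. Let $\check\rho_t$ be given by Lemma \ref{l-sub}. The nonnegative measure $\rho_t-\check\rho_t$ has mass $O(t)$, so \eqref{e-weak} gives
\begin{equation}\label{e-born}
\Big\|\rho_h-\check\rho_h-\int_0^h\hat\sigma_t\,dt\Big\|=O(h^2).
\end{equation}
Represent $\check\rho$ by a measure $\int\eta_x\,d\mu_0(x)$ on integral curves of $b$, where $\eta_x$ is a probability measure on curves starting at $x$. Define $\hat\sigma',\rho',\check\rho',\eta'_y$ from $\nu$ in the same way.

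Let $\pi_0$ be an optimal partial plan between $\mu_0$ and $\nu_0$. Let $\pi_t$ be the marginal at time $t$ of $\int\eta_x\otimes\eta'_y\,d\pi_0$. It is a partial plan between $\check\rho_t$ and $\check\rho'_t$, and its cost $c_t$ satisfies
\[
c_0=w(0),\qquad\dot c_t=\int(b_t(x)-b'_t(y))\cdot\sgn(x-y)\,d\pi_t\quad\text{for a.e.\ }t.
\]
Moreover, $e^{-Ct}\pi_t$ is a partial plan between $\mu_t$ and $\nu_t$, with cost $w(0)+O(t)$. Proposition \ref{p-total} therefore gives
\[
\dot c_t+\|\hat\sigma_t-\hat\sigma_t'\|\leq K'w(0)+O(t)\quad\text{for a.e.\ }t.
\]
Together with \eqref{e-primal} and \eqref{e-born}, this yields
\[
w(h)\leq\|\rho_h-\rho'_h\|\leq c_h+\int_0^h\|\hat\sigma_t-\hat\sigma'_t\|\,dt+O(h^2)\leq(1+K'h)w(0)+O(h^2).
\]
The argument can be started at any time, so $\dot w\leq K'w$ a.e. Choosing $\nu_t=S_t\mu_0$ gives $w\equiv0$. \hfill$\square$

\medskip
Taking $\mu=\nu$ and the diagonal plan in Proposition \ref{p-total} shows that, for $n\geq2$, all elements of $\F_R[\mu]$ have the same source. The field \eqref{e-counter} violates this property.

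\medskip
{\it Proof of Theorem \ref{t-uniqueness} for $n=1$.} Hypotheses {\bf (G)} and {\bf (L)} were checked in Section \ref{s-examples}. Fix $\vartheta\in[0,1]$ and put
\[
m(\mu):=\int\sgn x\,d\mu,\qquad g_\vartheta(\mu):=\max\{|m(\mu)|,\ \vartheta\mu(\{0\})\}.
\]
Within any full set, we can approximate $\mu$ so that a fraction $(1\pm\vartheta)/2$ of its atom at $0$ lies on the right of $0$ and the rest lies on the left. The values of $F$ then converge to
\[
\big(-(\sgn x)\,\mu\mp\vartheta\mu(\{0\})\delta_0,\ \ |m(\mu)\pm\vartheta\mu(\{0\})|\,\delta_0\big).
\]
The average of these two pairs is $(-(\sgn x)\mu,\,g_\vartheta(\mu)\delta_0)$. It therefore belongs to $\F_R[\mu]$ for $R\geq r(\mu)$.

Let $X_t(x):=(|x|-t)_+\sgn x$, and define
\[
S^\vartheta_t\mu:=X_t\#\mu+y_\mu(t)\delta_0,\qquad \dot y_\mu=g_\vartheta(X_t\#\mu+y_\mu\delta_0),\qquad y_\mu(0)=0 .
\]
The right-hand side of this differential equation is measurable in $t$ and $1$-Lipschitz in $y_\mu$. Hence $S^\vartheta$ is a well-defined semigroup, and its trajectories are Filippov solutions. The bounds on supports, masses and time increments in Definition \ref{d-semigroup} follow from $g_\vartheta(\mu)\leq|\mu|$.

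It remains to compare two trajectories. Let $\pi$ be an optimal partial plan between $\mu$ and $\nu$, and put
\[
u:=|\mu|+|\nu|-2|\pi|,\qquad c_t:=u+\int|X_t(x)-X_t(x')|\,d\pi .
\]
For a.e.\ $t$ we have $\dot c_t=-\int|\sgn X_t(x)-\sgn X_t(x')|\,d\pi$. The values of $m$ at $X_t\#\mu$ and $X_t\#\nu$ therefore differ by at most $u-\dot c_t$, and so do the masses of these measures at $0$. Thus $|\dot y_\mu-\dot y_\nu|\leq u-\dot c_t+|y_\mu-y_\nu|$. Since $u\leq c_t$, Gronwall's lemma gives
\[
\gw(S^\vartheta_t\mu,S^\vartheta_t\nu)\leq c_t+|y_\mu(t)-y_\nu(t)|\leq e^t\,\gw(\mu,\nu).
\]
Each $S^\vartheta$ is thus a Lipschitz semigroup of Filippov solutions. These semigroups are distinct, because $S^\vartheta_t\delta_0=e^{\vartheta t}\delta_0$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
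\bibitem{BF} B. Bonnet and H. Frankowska, Differential inclusions in Wasserstein spaces: the Cauchy--Lipschitz framework, arXiv:2007.08906.
\bibitem{BD} R. Bubley and M. Dyer, Path coupling: a technique for proving rapid mixing in Markov chains, \emph{Proc. 38th IEEE Symposium on Foundations of Computer Science} (1997), 223--231.
\bibitem{CCDP} F. Camilli, G. Cavagnari, R. De Maio and B. Piccoli, Superposition principle and schemes for Measure Differential Equations, arXiv:1902.05619.
\bibitem{CSS1} G. Cavagnari, G. Savar\'e and G. E. Sodini, Dissipative probability vector fields and generation of evolution semigroups in Wasserstein spaces, arXiv:2108.06729.
\bibitem{CSS2} G. Cavagnari, G. Savar\'e and G. E. Sodini, A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces, arXiv:2305.05211.
\bibitem{DGMS} C. D\"ull, P. Gwiazda, A. Marciniak-Czochra and J. Skrzeczkowski, Measure differential equation with a nonlinear growth/decay term, arXiv:2109.14987.
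\bibitem{filippov} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.
\bibitem{FMH} J. Fontbona and F. Mu\~noz-Hern\'andez, Quantitative mean-field limit for interacting branching diffusions, arXiv:2101.04099.
\bibitem{FM} N. Fournier and S. M\'el\'eard, A microscopic probabilistic description of a locally regulated population and macroscopic approximations, \emph{Ann. Appl. Probab.} 14 (2004), 1880--1919.
\bibitem{LP} G. Lumer and R. S. Phillips, Dissipative operators in a Banach space, \emph{Pacific J. Math.} 11 (1961), 679--698.
\bibitem{ollivier} Y. Ollivier, Ricci curvature of Markov chains on metric spaces, \emph{J. Funct. Anal.} 256 (2009), 810--864.
\bibitem{MDE} B. Piccoli, Measure differential equations, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 1289--1317.
\bibitem{MDI} B. Piccoli, Measure differential inclusions, \emph{Proc. IEEE Conference on Decision and Control}, 2018.
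\bibitem{gw} B. Piccoli and F. Rossi, Generalized Wasserstein distance and its application to transport equations with source, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 335--358.
\bibitem{gw2} B. Piccoli and F. Rossi, On properties of the generalized Wasserstein distance, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 1339--1365.
\bibitem{PR} B. Piccoli and F. Rossi, Measure dynamics with Probability Vector Fields and sources, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 6207--6230; arXiv:1809.03042.
\bibitem{ver} A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Math. USSR-Sb.} 39 (1981), 387--403.
\end{thebibliography}

\end{document}
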